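\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{obs}[lemma]{Observation}

\title{Monotone Paths, Integer Partitions and the Erd\H{o}s--Szekeres Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monotone path of length $n$ consists of integers $v_1<\cdots<v_{n+2}$ together with the $n$ triples $\{v_j,v_{j+1},v_{j+2}\}$. Write $N_3(q,n)$ for the least $N$ at which a monochromatic path of this kind is unavoidable when the triples of $\{1,\ldots,N\}$ receive $q$ colors. Moshkovitz and Shapira proved that $N_3(q,n)-1$ counts the $(q-1)$-dimensional integer partitions that fit in a box of side $n$. Their proof and its later simplifications inject the vertices into the set of partitions, and then build an extremal coloring on a suitably ordered list of all partitions.

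We prove the theorem by a single recurrence, which cuts the vertex set in two and glues two vertex sets together. In particular:
\begin{itemize}
\item Both bounds come from the same step, with no injection and no ordering or comparison of partitions. For $q=2$ this step is the classical cups-and-caps induction of Erd\H{o}s and Szekeres, which had appeared not to extend to more colors.
\item The step also works without an underlying partial order, and then it counts the independent sets of an arbitrary graph.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The classical recurrence}\label{subsec:classical}

One of the first inductions in Ramsey theory is the proof by Erd\H{o}s and Szekeres~\cite{ES35} of their theorem on cups and caps. Consider points in the plane, no three on a line and no two on a vertical line. Then $a$ of them, read from left to right, form an \emph{$a$-cup} if the slopes between consecutive points increase, and an \emph{$a$-cap} if these slopes decrease. The largest size $h(a,b)$ of a set with no $a$-cup and no $b$-cap satisfies
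\begin{equation}\label{eq:ES}
h(a,b)=h(a-1,b)+h(a,b-1)\;.
\end{equation}
For one inequality, \emph{cut} the set into the right endpoints of $(a-1)$-cups and the remaining points. The second part has no $(a-1)$-cup. The first has no $(b-1)$-cap, since whenever a cap starts where a cup ends, one of the two can be extended. For the other inequality~\cite{ES61}, \emph{glue} two extremal sets, placing the one for $(a-1,b)$ to the left of, and far below, the one for $(a,b-1)$. Since (\ref{eq:ES}) is Pascal's rule, one arrives at $h(a,b)=\binom{a+b-4}{a-2}$.

\subsection{Monotone paths and integer partitions}

Write $[n]=\{1,\ldots,n\}$. A \emph{monotone path of length $\ell$} is a sequence of vertices $v_1<\cdots<v_{\ell+2}$, whose edges are the $\ell$ triples $\{v_j,v_{j+1},v_{j+2}\}$. We denote by $N_3(q,n)$ the least $N$ for which no $q$-coloring of the triples of $[N]$ avoids a monochromatic monotone path of length $n$. Cups and caps are monochromatic paths in a $2$-coloring, and the argument above gives $N_3(2,n)=\binom{2n}{n}+1$. Fox, Pach, Sudakov and Suk~\cite{FPSS} studied larger $q$, and determined $\log N_3(q,n)$ up to a logarithmic factor when $q$ is fixed.

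The exact answer is enumerative. A \emph{$d$-dimensional partition} in a box of side $n$ is a function $A\colon[n]^d\to\{0,1,\ldots,n\}$ that is weakly decreasing in each coordinate. Let $P_d(n)$ count these functions.

\begin{theo}[Moshkovitz and Shapira~\cite{MS}]\label{theo:main}
If $q,n\geq 2$, then
$$
N_3(q,n)=P_{q-1}(n)+1\;.
$$
\end{theo}

Moshkovitz and Shapira report that they first tried to adapt (\ref{eq:ES}), and that this did not seem possible for lack of a recurrence for $P_{q-1}(n)$. They used instead a pigeonhole argument modeled on that of Seidenberg~\cite{Seidenberg}; for two colors, see also Chv\'atal and Koml\'os~\cite{CK}.

The simplest earlier proof known to us is the version of their argument due to Milans, Stolee and West~\cite{MSW}, which is presented and extended in~\cite{CS,PPW}. It regards partitions as down-sets of the grid $[n]^q$, and it translates colorings of triples into labelings of pairs by points of this grid. It then makes three constructions.
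\begin{enumerate}
\item[(i)] Each vertex is mapped to the down-set generated by the labels of the pairs ending at it, and this map is shown to be injective.
\item[(ii)] The family of all down-sets is arranged in a linear order extending inclusion.
\item[(iii)] For every two down-sets $D,D'$, taken in this order, a point of $D'\setminus D$ is selected as the label of the pair, and the selected points are shown to be compatible.
\end{enumerate}
The upper bound comes from (i), and the lower bound from (ii) and (iii). The same passage to down-sets is used in the study of arc graphs and shift graphs~\cite{RTWZ,BDHLW}.

\subsection{Our results}

We show that the recurrence (\ref{eq:ES}) does extend to any number of colors. The idea is to induct on the \emph{set of available labels} rather than on the lengths of the paths.

Let $(X,\preceq)$ be a finite poset and let $V$ be a finite linearly ordered set. An \emph{$X$-labeling} of $V$ gives each pair $u<v$ in $V$ a label $f(uv)\in X$ in such a way that
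\begin{equation}\label{eq:rule}
f(uv)\not\preceq f(tu)\qquad\text{whenever } t<u<v\;.
\end{equation}
Let $r(X)$ be the supremum of $|V|$ over all $V$ that have an $X$-labeling. Note that $r(\emptyset)=1$, since without labels there can be no pairs.

\begin{theo}\label{theo:rec}
Let $x$ be any element of a finite poset $X$, and put
$$
X^-=\{y\in X: y\not\succeq x\}\;,\qquad X^+=\{y\in X: y\not\preceq x\}\;.
$$
Then $r(X)=r(X^-)+r(X^+)$.
\end{theo}

The sets $X^-$ and $X^+$ are just the labels that (\ref{eq:rule}) allows before $x$ and after $x$. Theorem~\ref{theo:main} follows because the number of down-sets satisfies the same recurrence.

Let us be precise about what is simplified. We keep the two translations with which the earlier proofs begin, and we prove them below. The constructions (i)--(iii) are all dropped. In their place, the upper bound asks one yes/no question about each vertex, and the lower bound puts one label on all pairs between two blocks. No partition is attached to a vertex or compared with another partition. Partitions enter only as the solution of the recurrence, as binomial coefficients do in (\ref{eq:ES}), so the answer need not be guessed in advance. The gain is in the objects needed rather than in the number of lines, since the argument of~\cite{MSW} is also very short when specialized to triples.

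The value of $r(X)$ is known for every poset, by the method (i)--(iii); see~\cite[Lemmas 2.3 and 2.4]{BDHLW}. What is new in Theorem~\ref{theo:rec}, as far as we know, is its direct proof and its use to derive Theorem~\ref{theo:main}.

\paragraph*{Organization:}
Section~\ref{sec:proof} contains complete proofs of Theorems~\ref{theo:rec} and~\ref{theo:main}, and relies on no outside result. Section~\ref{sec:graphs}, which is not needed for these proofs, replaces the poset by a graph. Section~\ref{sec:conclude} contains some further remarks.

\section{A Recursive Proof for Any Number of Colors}\label{sec:proof}

A subset $D$ of a poset $X$ is a \emph{down-set} if $y\preceq z\in D$ implies $y\in D$. Let $p(X)$ be the number of down-sets of $X$, including the empty one. We order $[n]^q$ coordinatewise. The following two facts are standard.

\begin{obs}\label{obs:count}
We have $p([n]^q)=P_{q-1}(n)$. Moreover, $p(X)=p(X^-)+p(X^+)$ in the notation of Theorem~\ref{theo:rec}.
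\end{obs}

\begin{proof}
The down-sets of $[n]^q$ are exactly the diagrams $\{(y,j)\in[n]^{q-1}\times[n]: j\leq A(y)\}$ of the partitions $A$, and $A$ is recovered from its diagram as the heights of the columns.

A down-set of $X$ that omits $x$ omits everything above $x$, so these are exactly the down-sets of $X^-$. A down-set that contains $x$ contains everything below $x$, so these are exactly the disjoint unions of $\{y: y\preceq x\}$ with a down-set of $X^+$.
\end{proof}

\subsection{Cutting and gluing}

\begin{proof}[Proof of Theorem~\ref{theo:rec}]
\emph{Cut.} Given an $X$-labeling $f$ of $V$, let $V^+$ be the set of right endpoints of pairs with label $\succeq x$, and let $V^-=V\setminus V^+$. By definition, the pairs inside $V^-$ have labels in $X^-$. If $u<v$ lie in $V^+$, then $x\preceq f(tu)$ for some $t<u$, so $f(uv)\not\preceq x$ by (\ref{eq:rule}). Thus the pairs inside $V^+$ have labels in $X^+$, and $|V|\leq r(X^-)+r(X^+)$.

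\emph{Glue.} Given an $X^-$-labeling of $V^-$ and an $X^+$-labeling of a disjoint set $V^+$, place $V^-$ before $V^+$ and give the label $x$ to all pairs between them. If a triple $t<u<v$ meets both parts, then either $f(tu)\in X^-$ and $f(uv)=x$, or $f(tu)=x$ and $f(uv)\in X^+$. In both cases (\ref{eq:rule}) holds, so $r(X)\geq r(X^-)+r(X^+)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

It remains to pass between colorings and labelings. This is Seidenberg's device~\cite{Seidenberg} of recording longest paths, applied to pairs as in~\cite{FPSS,MS,MSW}.

\begin{lemma}\label{lemma:translate}
The triples of $[N]$ can be $q$-colored with no monochromatic monotone path of length $n$ if and only if $[N]$ has an $[n]^q$-labeling.
\end{lemma}

\begin{proof}
For $f=(f_1,\ldots,f_q)$, condition (\ref{eq:rule}) says that $f_i(uv)>f_i(tu)$ for some $i$.

Given such a coloring, let $f_i(uv)\in[n]$ be one more than the greatest length of a monotone path of color $i$ whose last two vertices are $u,v$. (The pair alone is a path of length $0$ in every color.) If $t<u<v$ has color $i$, then appending $v$ extends any path of color $i$ ending in $t,u$, so $f_i(uv)>f_i(tu)$.

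Given a labeling, color each triple $t<u<v$ with an $i$ for which $f_i(uv)>f_i(tu)$. A path of length $n$ in color $i$ would have $n+1$ consecutive pairs along which $f_i$ strictly increases, which is impossible in $[n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We have $r(\emptyset)=p(\emptyset)=1$, and neither $X^-$ nor $X^+$ contains $x$. By Theorem~\ref{theo:rec}, Observation~\ref{obs:count} and induction on $|X|$, we get $r(X)=p(X)$ for every finite poset $X$. In particular, $r([n]^q)=P_{q-1}(n)$. Since labelings restrict to subsets, Lemma~\ref{lemma:translate} shows that a monochromatic monotone path of length $n$ can be avoided exactly when $N\leq P_{q-1}(n)$.
\end{proof}

The off-diagonal form of the theorem needs no further argument. To forbid length $n_i$ in color $i$, replace $[n]^q$ by $[n_1]\times\cdots\times[n_q]$ throughout.

\section{General Graphs}\label{sec:graphs}

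The cut above used the transitivity of $\preceq$ once. If $x$ is chosen to be maximal, even this is unnecessary, and we obtain a statement that involves neither posets nor down-sets.

Let $G$ be a finite simple graph whose vertices are integers. A \emph{$G$-labeling} of an ordered set $V$ assigns a vertex $f(uv)$ of $G$ to each pair $u<v$, subject to the following rule. For all $t<u<v$ the labels $f(tu)$ and $f(uv)$ are distinct, and if they are adjacent then $f(tu)<f(uv)$.

\begin{theo}\label{theo:graph}
The largest size of an ordered set with a $G$-labeling equals the number of independent sets of $G$, including the empty one.
\end{theo}

\begin{proof}
Both numbers are $1$ if $G$ has no vertices. Otherwise let $x$ be the largest vertex. Obtain $G^-$ by deleting $x$, and $G^+$ by deleting $x$ and its neighbors. The vertices of $G^-$ are exactly the labels allowed before $x$, and those of $G^+$ are exactly the labels allowed after $x$.

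In a $G$-labeling, the right endpoints of the pairs labeled $x$ therefore carry a $G^+$-labeling, and the remaining elements carry a $G^-$-labeling. Conversely, a $G^-$-labeling followed by a $G^+$-labeling, with $x$ on all pairs between them, is a $G$-labeling. So the largest size for $G$ is the sum of those for $G^-$ and $G^+$. Sorting the independent sets by whether they contain $x$ gives the same recurrence for their number, and induction completes the proof.
\end{proof}

If $G$ is the comparability graph of a poset $X$, numbered along a linear extension, then $G$-labelings are $X$-labelings and independent sets are antichains. With Lemma~\ref{lemma:translate}, this gives directly the other familiar form of Theorem~\ref{theo:main}: $N_3(q,n)-1$ is the number of antichains in $[n]^q$.

\section{Concluding Remarks and Open Problems}\label{sec:conclude}

\paragraph{Why two colors are special:}
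Take $X=[a]\times[b]$ and $x=(a,1)$. Then $X^-=[a-1]\times[b]$, and $X^+$ is a copy of $[a]\times[b-1]$, so Theorem~\ref{theo:rec} becomes Pascal's rule. For the labeling by longest paths, $V^+$ is the set of right endpoints of paths of length $a-1$ in the first color. This is exactly the cut of Subsection~\ref{subsec:classical}. For $X=[a]\times[b]\times[c]$ and $x=(a,1,1)$, the set $X^+$ is a box with one line removed, which in general is not a box. The recurrence thus leaves the family of Ramsey numbers, and this is why the induction has to run over more general sets of labels.

\paragraph{Relation to earlier arguments:}
If $D(v)$ is the down-set that construction (i) attaches to $v$, then $V^+=\{v: x\in D(v)\}$. So the cut uses a single bit of the Moshkovitz--Shapira label and leaves the rest to the induction. When no two elements of $X$ are comparable, Theorem~\ref{theo:rec} reads $r(X)=2r(X\setminus\{x\})$. This is the folklore doubling argument showing that the shift graph on the pairs of $[N]$ has chromatic number $\lceil\log_2N\rceil$.

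\paragraph{Higher uniformity:}
For monotone paths of $k$-tuples, the Ramsey number is determined in~\cite{MS,MSW} by passing to the poset of down-sets $k-2$ times, starting from $[n]^q$. The passage to down-sets is well suited to such iteration, and we do not claim a simpler proof for $k\geq4$. It would be interesting to find a cut-and-glue recurrence that treats $k=4$ directly.

\begin{thebibliography}{99}

\bibitem{BDHLW}
H.~Bai, L.~Du, X.~Hu, R.~Liu and G.~Wang, New tower-type lower bounds for hypergraph Ramsey numbers, arXiv:2606.24198 (2026).

\bibitem{CK}
V.~Chv\'atal and J.~Koml\'os, Some combinatorial theorems on monotonicity, Canad. Math. Bull. 14 (1971), 151--157.

\bibitem{CS}
C.~Cox and D.~Stolee, Ordered Ramsey numbers of loose paths and matchings, arXiv:1411.4058 (2014).

\bibitem{ES35}
P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry, Compositio Math. 2 (1935), 463--470.

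\bibitem{ES61}
P.~Erd\H{o}s and G.~Szekeres, On some extremum problems in elementary geometry, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 3--4 (1960/61), 53--62.

\bibitem{FPSS}
J.~Fox, J.~Pach, B.~Sudakov and A.~Suk, Erd\H{o}s--Szekeres-type theorems for monotone paths and convex bodies, Proc. London Math. Soc. 105 (2012), 953--982.

\bibitem{MSW}
K.~G.~Milans, D.~Stolee and D.~B.~West, Ordered Ramsey theory and track representations of graphs, J. Comb. 6 (2015), 445--456.

\bibitem{MS}
G.~Moshkovitz and A.~Shapira, Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem, Adv. Math. 262 (2014), 1107--1129; arXiv:1206.4001.

\bibitem{PPW}
X.~P\'erez-Gim\'enez, P.~Pra{\l}at and D.~B.~West, On-line size Ramsey number for monotone $k$-uniform ordered paths with uniform looseness, arXiv:1807.05038 (2018).

\bibitem{RTWZ}
D.~Rorabaugh, C.~Tardif, D.~Wehlau and I.~Zaguia, Iterated arc graphs, arXiv:1610.01259 (2016).

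\bibitem{Seidenberg}
A.~Seidenberg, A simple proof of a theorem of Erd\H{o}s and Szekeres, J. London Math. Soc. 34 (1959), 352.

\end{thebibliography}

\end{document}
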